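# A short proof of the adjunction between open cone relations and conic frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Schaaf proved that taking cones is left adjoint, with identity counit, to a functor from conic frames to localic relations with open source and target maps. We give a proof of about one page. We present the relation of a conic frame by the two inequalities $s^*\le t^*\triangle$ and $t^*\le s^*\triangledown$. Openness then reduces to two one-line identities, and the adjunction is obtained by transposing the inequalities. The relation is the same as the original one, and strong density of the unit follows in a few more lines.

## 1. The theorem

A locale $X$ has a frame of opens $\mathcal OX$, with top element $1$. A locale map $f\colon Y\to X$ is a frame map $f^*\colon\mathcal OX\to\mathcal OY$, whose right adjoint is written $f_*$. The map $f$ is *open* if $f^*$ has a left adjoint $f_!$ satisfying the Frobenius law
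$$f_!(u\wedge f^*z)=f_!u\wedge z.$$
Maps between frames are ordered pointwise.

A *relation* on $X$ is a sublocale $r=(s,t)\colon R\rightarrowtail X\times X$. It has *open cones* if $s$ and $t$ are open. Its *cones* are then
$${\uparrow}=t_!s^*,\qquad {\downarrow}=s_!t^*,$$
and we put $\mathsf{cone}(X,R)=(\mathcal OX,{\uparrow},{\downarrow})$. A locale map $f\colon (Y,Q)\to(X,R)$ is *monotone* if $(fs_Q,ft_Q)\colon Q\to X\times X$ factors through $R$. Locales with open cone relations, and monotone maps, form the category $\mathbf{rocLoc}$.

A *conic frame* $(L,\triangle,\triangledown)$ is a frame $L$ with two maps $\triangle,\triangledown\colon L\to L$ that preserve all joins and are *parallel*:
$$x\wedge\triangledown y\le\triangledown(\triangle x\wedge y),\qquad \triangle x\wedge y\le\triangle(x\wedge\triangledown y).\tag{P}$$
A *conic morphism* $h\colon(L,\triangle,\triangledown)\to(L',\triangle',\triangledown')$ is a frame map with $\triangle'h\le h\triangle$ and $\triangledown'h\le h\triangledown$. These form the category $\mathbf{CFrm}$.

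**Theorem** (van der Schaaf [S1, Theorems 7.7 and 8.3]). *For each conic frame $C=(\mathcal OX,\triangle,\triangledown)$ there is an open cone relation $R_C$ on $X$ whose cones are $\triangle,\triangledown$. Put $\mathsf{rel}\,C=(X,R_C)$. Then*
$$\mathsf{cone}\colon\mathbf{rocLoc}\to\mathbf{CFrm}^{\mathrm{op}},\quad f\mapsto f^*,\qquad\qquad \mathsf{rel}\colon\mathbf{CFrm}^{\mathrm{op}}\to\mathbf{rocLoc},\quad f^*\mapsto f$$
*are functors, and $\mathsf{cone}\dashv\mathsf{rel}$ with identity counit.*

### Previous work

The only earlier proof I know is the one in [S1, §§5–8], which passes through more than twenty lemmas and propositions. It generates $R_C$ from the following relation on rectangles:
$$a\otimes b\sim c\otimes d\iff a\wedge\triangledown b=c\wedge\triangledown d\ \text{ and }\ \triangle a\wedge b=\triangle c\wedge d.\tag{S}$$
It shows that $\sim$ is stable under meets. It then introduces separating cones and separating opens, and uses saturated elements to compute the nucleus of $R_C$ on $z\otimes1$ and $1\otimes z$. This yields openness. Separate arguments show that conic morphisms are the frame maps preserving $\sim$, and construct the unit.

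The sequel [S2, §4] proves a one-sided analogue, also in the framework of saturated elements. It has a single cone $\triangledown$ and no parallelness condition. The relation it constructs need not have an open target map, so it does not give the theorem above.

### What is new

The contribution is the proof, which differs from [S1] in two ways.

1. **The relation is defined by its universal property.** The conditions ${\uparrow}\le\triangle$ and ${\downarrow}\le\triangledown$ transpose to $s^*\le t^*\triangle$ and $t^*\le s^*\triangledown$. These make sense without openness, and we take them as the presentation of $R_C$. A single equivalence then gives the unit, the functoriality of both constructions, and the adjunction.

2. **The quotient is never computed.** To prove openness, we exhibit one explicit frame congruence containing the defining pairs. It contains the first family because of (P), and the second because $\triangledown$ is monotone.

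The proof therefore needs no reduced cones, separation, saturated elements or nuclei, and it does not use $\sim$. No result of [S1] or [S2] is assumed.

Some ingredients are borrowed. Step 1 below is the argument of [S1, Propositions 6.3 and 6.4]. The map $\Sigma$ in Step 3 occurs in [S1, Lemma 6.16] and [S2, Lemma 4.7]. Generating the relation by the pairs $\bigl(x\otimes y,\ (x\wedge\triangledown y)\otimes(\triangle x\wedge y)\bigr)$ is suggested in [S1, §12.3], and our second family of pairs is the case $x=1$ of the one-sided version given there. Passing a join-preserving map through a frame presentation is the idea of the coverage theorem [J1, II.2.11; AV]. We prove the instance we need directly, by the familiar device of a syntactic congruence.

## 2. Two textbook facts

Both facts hold for arbitrary frames, and both are also used in [S1].

**Quotients** [PP, Chapter III]. A *frame congruence* on a frame $M$ is an equivalence relation compatible with binary meets and all joins. Sublocales correspond to quotients by frame congruences. Every set of pairs in $M$ lies in a least frame congruence $\theta$. A frame map out of $M$ factors through $M/\theta$ exactly when it identifies the two members of each given pair.

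**Products** [J1, II.2.12; JT]. Let $L=\mathcal OX$. Every element of $\mathcal O(X\times X)=L\otimes L$ is a join of rectangles $x\otimes y$. For locale maps $p,q\colon Z\to X$ we have
$$(x\otimes y)\wedge(a\otimes b)=(x\wedge a)\otimes(y\wedge b),\qquad (p,q)^*(x\otimes y)=p^*x\wedge q^*y.$$
If $\beta\colon L\times L\to L$ preserves joins in each variable, there is a join-preserving map $\Sigma\colon L\otimes L\to L$ with $\Sigma(x\otimes y)=\beta(x,y)$.

We recall the reason for the last assertion. The frame $L\otimes L$ consists of the down-sets $I\subseteq L\times L$ that are closed under joins in each variable, and $x\otimes y$ is the least one containing $(x,y)$. Each $I_z=\{(x,y):\beta(x,y)\le z\}$ is such a set. So $\Sigma(I)=\bigvee\beta[I]$ is left adjoint to $z\mapsto I_z$, and $\Sigma(x\otimes y)\le z$ holds exactly when $\beta(x,y)\le z$.

## 3. Proof of the theorem

### Step 1. The cones of a relation form a conic frame

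Let $(s,t)\colon R\rightarrowtail X\times X$ have open cones. The maps ${\uparrow},{\downarrow}$ are composites of left adjoints, so they preserve joins. The adjunctions $t_!\dashv t^*$ and $s_!\dashv s^*$ give
$$s^*x\le t^*z\iff{\uparrow}x\le z,\qquad\qquad t^*y\le s^*z\iff{\downarrow}y\le z.\tag{1}$$
In particular $s^*x\le t^*{\uparrow}x$. By the Frobenius law,
$$x\wedge{\downarrow}y=s_!(s^*x\wedge t^*y)\le s_!t^*({\uparrow}x\wedge y)={\downarrow}({\uparrow}x\wedge y).$$
Exchanging $s$ and $t$ gives the other half of (P).

### Step 2. The relation of a conic frame

Let $C=(L,\triangle,\triangledown)$ be a conic frame, with $L=\mathcal OX$. Let $\theta$ be the least frame congruence on $L\otimes L$ containing the pairs
$$(x\otimes1,\ x\otimes\triangle x)\qquad\text{and}\qquad(1\otimes y,\ \triangledown y\otimes y)\qquad(x,y\in L).\tag{2}$$
Let $r=(s,t)\colon R_C\rightarrowtail X\times X$ be the sublocale with frame $(L\otimes L)/\theta$. By §2, for any locale maps $p,q\colon Z\to X$,
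$$(p,q)\text{ factors through }R_C\iff p^*\le q^*\triangle\ \text{ and }\ q^*\le p^*\triangledown.\tag{3}$$
In particular $s^*\le t^*\triangle$ and $t^*\le s^*\triangledown$.

### Step 3. The relation $R_C$ has open cones, and they are $\triangle,\triangledown$

The expression $x\wedge\triangledown y$ preserves joins in each variable. So there is a join-preserving map $\Sigma\colon L\otimes L\to L$ with $\Sigma(x\otimes y)=x\wedge\triangledown y$. For $u,v\in L\otimes L$ define
$$u\equiv v\iff\Sigma(u\wedge w)=\Sigma(v\wedge w)\ \text{ for all }w\in L\otimes L.$$
This equivalence relation is compatible with joins, because $\Sigma(-\wedge w)$ preserves them. It is compatible with binary meets, because $u\equiv v$ implies $u\wedge w'\equiv v\wedge w'$ for every $w'$. So it is a frame congruence.

We claim that $\equiv$ contains the pairs (2). Since $\Sigma(u\wedge-)$ preserves joins, it suffices to test on rectangles $w=a\otimes b$. The two conditions then read
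$$\begin{aligned}a\wedge x\wedge\triangledown b&=a\wedge x\wedge\triangledown(\triangle x\wedge b),\\ a\wedge\triangledown(y\wedge b)&=a\wedge\triangledown y\wedge\triangledown(y\wedge b).\end{aligned}\tag{4}$$
In the first line, $\le$ follows from (P) and $\ge$ from monotonicity of $\triangledown$. The second line follows from monotonicity of $\triangledown$.

Hence $\theta$ is contained in $\equiv$. Taking $w=1$ shows that $\Sigma$ is constant on $\theta$-classes, so $\Sigma=\sigma r^*$ for a map $\sigma\colon\mathcal OR_C\to L$. This map preserves joins, because $\Sigma$ and the surjection $r^*$ do. It satisfies
$$\sigma(s^*x\wedge t^*y)=x\wedge\triangledown y.\tag{5}$$

For $u=s^*x\wedge t^*y$ and $z\in L$, equation (5) and the inequality $t^*y\le s^*\triangledown y$ give
$$\sigma(u\wedge s^*z)=\sigma u\wedge z,\qquad\qquad u\le s^*\sigma u.\tag{6}$$
Every element of $\mathcal OR_C$ is a join of such $u$, and all four expressions preserve joins in $u$. So (6) holds for all $u\in\mathcal OR_C$.

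Taking $u=1$ in the equation gives $\sigma s^*z\le z$. Together with the inequality, this says that $\sigma\dashv s^*$. The equation itself is the Frobenius law. So $s$ is open, and $s_!t^*=\triangledown$ by (5).

Conditions (P) and (2) are unchanged when we exchange the two coordinates and exchange $\triangle$ with $\triangledown$. Hence $t$ is open and $t_!s^*=\triangle$. We have proved that $\mathsf{cone}(\mathsf{rel}\,C)=C$.

### Step 4. The adjunction

Let $(Y,Q)\in\mathbf{rocLoc}$, and let $f\colon Y\to X$ be any locale map. By (3), and then by (1) for $Q$,
$$\begin{aligned}&f\colon(Y,Q)\to\mathsf{rel}\,C\text{ is monotone}\\ &\quad\iff s_Q^*f^*\le t_Q^*f^*\triangle\ \text{ and }\ t_Q^*f^*\le s_Q^*f^*\triangledown\\ &\quad\iff {\uparrow}_Qf^*\le f^*\triangle\ \text{ and }\ {\downarrow}_Qf^*\le f^*\triangledown\\ &\quad\iff f^*\colon C\to\mathsf{cone}(Y,Q)\text{ is conic.}\end{aligned}\tag{7}$$
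The rest is formal.

- *The unit.* For $(X,R)\in\mathbf{rocLoc}$, the identity of $\mathsf{cone}(X,R)$ is conic. By (7), the map $\eta=\mathrm{id}_X\colon(X,R)\to\mathsf{rel}\,\mathsf{cone}(X,R)$ is monotone.
- *The functor $\mathsf{cone}$.* If $f\colon(Y,Q)\to(X,R)$ is monotone, then so is $\eta f$. By (7), $f^*\colon\mathsf{cone}(X,R)\to\mathsf{cone}(Y,Q)$ is conic.
- *The functor $\mathsf{rel}$.* Let $f^*\colon C\to D$ be conic. Since $D=\mathsf{cone}(\mathsf{rel}\,D)$, (7) shows that $f\colon\mathsf{rel}\,D\to\mathsf{rel}\,C$ is monotone.

Both assignments leave underlying locale maps unchanged, so they preserve identities and composition. Now (7) is a bijection
$$\mathbf{CFrm}^{\mathrm{op}}\bigl(\mathsf{cone}(Y,Q),\,C\bigr)\cong\mathbf{rocLoc}\bigl((Y,Q),\,\mathsf{rel}\,C\bigr).$$
It is natural because it too leaves underlying locale maps unchanged. The counit $\mathsf{cone}(\mathsf{rel}\,C)=C\to C$ corresponds to the identity of $\mathsf{rel}\,C$, so it is the identity of $C$. ∎

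The proof uses neither excluded middle nor choice.

## 4. Complements

This section is not needed for the theorem. It shows that we have constructed the same adjunction as [S1], and recovers the properties stated alongside it there.

**Proposition A.** *The relation $R_C$ is the relation of* [S1, Definition 7.1]. *That is, $\theta$ is the frame congruence generated by the relation $\sim$ of* (S).

*Proof.* The inequalities $s^*\le t^*\triangle$ and $t^*\le s^*\triangledown$ give
$$r^*(a\otimes b)=s^*(a\wedge\triangledown b)\wedge t^*(\triangle a\wedge b).$$
Conversely, Step 3 gives $s_!r^*(a\otimes b)=a\wedge\triangledown b$ and $t_!r^*(a\otimes b)=\triangle a\wedge b$. So $\theta$ and $\sim$ agree on rectangles. The claim follows because $\theta$ is generated by pairs of rectangles. ∎

Taking $f=\mathrm{id}_X$ in (7) gives [S1, Corollary 8.5]: an open cone relation on $X$ is contained in $R_C$ exactly when ${\uparrow}\le\triangle$ and ${\downarrow}\le\triangledown$.

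Write $!_A$ for the map from a locale $A$ to the terminal locale. A map $i\colon A\to B$ is *strongly dense* [J2] if $i_*\,!_A^*\le\ !_B^*$.

**Proposition B** ([S1, Proposition 9.20]). *Let $(s,t)\colon R\rightarrowtail X\times X$ have open cones, and let $R'=R_{\mathsf{cone}(X,R)}$. Then the inclusion $i\colon R\rightarrowtail R'$ given by the unit is strongly dense.*

*Proof.* Let $p,q$ be the source and target of $R'$, so that $s=pi$ and $t=qi$. The maps $s_!i^*$ and $p_!$ preserve joins, and both send $p^*x\wedge q^*y$ to $x\wedge{\downarrow}y$. So they are equal. Their right adjoints are then equal: $i_*s^*=p^*$. Precomposing with $!_X^*$ gives $i_*\,!_R^*=\ !_{R'}^*$. ∎

**Remark.** Deleting every clause that involves $\triangle$, ${\uparrow}$ or openness of $t$ from §3 leaves a proof of the one-sided adjunction of [S2]. I claim no novelty for that case.

## 5. Comparison with the original proof

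| Task | In [S1] | Here |
|---|---|---|
| The cones form a conic frame | 6.3, 6.4 | Step 1, by the same argument |
| Control of the generated congruence | 5.8, 5.9, 6.7, 6.9, 6.13, 6.16, 6.18, 6.20–6.22 | The congruence $\equiv$ and the identities (4) |
| Openness and recovery of the cones | 7.3, 7.4, 7.6, 7.7 | (5) and (6) |
| The unit, both functors and the adjunction | 6.27, 7.8–7.11, 8.1–8.3 | The equivalence (7) |
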